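\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1 }}

\begin{document}

\title{Limit theorem for the end-to-end distance of the critical attractive polymer in dimensions $d\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We weight the continuous-time simple random walk on $\Z^d$, $d\ge2$, by $e^{-\beta H}$, where $H$ is the $L^2$-modulus of continuity of its local time. The mean-square displacement of this polymer is predicted to have size exponent $1/(d+1)$. We prove this for all large $\beta$, and we find the logarithmic correction, the constant and the limit law. The two ends behave like independent points of a ball with density proportional to $\sqrt{r^2-|x|^2}$. The proof combines a Harnack inequality for the joint density of the local times with nondegeneracy estimates of free boundary type.
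\end{abstract}

\section{Introduction}

Write $\ell_t^x$ for the local time of a one-dimensional Brownian motion. Chen, Li, Marcus and Rosen \cite{CLMR} showed that, as $h\to0$,
\[
h^{-\frac32}\left(\int_{\mathbb R}(\ell_t^{x+h}-\ell_t^x)^2dx-4th\right)\overset{\mathcal L}{\longrightarrow}\frac 8{\sqrt3}\left(\int_{\mathbb R}(\ell^x_t)^2dx\right)^{\frac12}\eta ,
\]
with $\eta$ an independent standard normal variable. The third power was treated by Rosen \cite{Ro} and by Hu and Nualart \cite{HN}, all integer powers by Campese \cite{Ca}, and general functions by Campese, Lengert and Podolskij \cite{CLP}. The motivation given in \cite{CLMR} is that the lattice version of the $L^2$-modulus is the Hamiltonian of a polymer model of van der Hofstad and Klenke \cite{HK}. These limit theorems describe the Hamiltonian along a typical path. Here we study the polymer itself and ask how far it travels.

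Let $X$ be the random walk on $\Z^d$ that starts at $0$ and jumps along each edge at rate one, and let $L_T^x=\int_0^T\mathbf 1_{\{X_t=x\}}dt$. For $\beta>0$ put
\[
H(l)=\sum_{\{x,y\}:\,x\sim y}(l_x-l_y)^2,\qquad dQ_T=\frac{e^{-\beta H(L_T)}}{Z_T}\,dP,\qquad Z_T=E\,e^{-\beta H(L_T)} .
\]
This is the critical case $\beta_1=\beta_2=2d\beta$ of the energy $\beta_1\sum_xl_x^2-\frac{\beta_2}{2d}\sum_x\sum_{y\sim x}l_xl_y$, which penalizes self-intersections and rewards self-contacts. The size exponent $\nu$ is defined by $E_{Q_T}|X_T|^2=T^{2\nu+o(1)}$. On the critical line it is predicted that $\nu=1/(d+1)$; see \cite{HK}, \cite[Chapter 6]{Ho} and, for continuous time, \cite[Section 1.4]{BSW}.

Denote by $v_d$ the volume of the unit ball and set
\[
\alpha=\alpha_T=\frac{T^{1/(d+1)}}{(\log T)^{1/(2d+2)}},\qquad r=\left(\frac{2(d+1)(d+2)^2\beta}{v_d^2}\right)^{\frac1{2d+2}} .
\]
Let $\mu_T$ be the probability on $\Z^d$ proportional to $(r^2\alpha_T^2-|x|^2)_+^{1/2}$.

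\begin{theorem}\label{thm1}
Let $d\ge2$. There is $\beta_0=\beta_0(d)$ such that the following holds for $\beta\ge\beta_0$, as $T\to\infty$. The total variation distance between the law of $X_T$ under $Q_T$ and $\mu_T*\mu_T$ tends to zero, and
\[
\frac{X_T}{\alpha_T}\overset{\mathcal L}{\longrightarrow}r\,(U_1+U_2)
\]
with convergence of all moments. Here $U_1,U_2$ are independent, with density proportional to $\sqrt{1-|x|^2}$ on the unit ball. In particular,
\[
E_{Q_T}|X_T|^2\sim\frac{2d\,r^2}{d+3}\;\frac{T^{2/(d+1)}}{(\log T)^{1/(d+1)}} .
\]
\end{theorem}

The closest earlier work is that of van der Hofstad, Klenke and K\"onig \cite{HKK} on the critical line for $d=1$, in discrete time. They found the scale $\alpha$, the profile of the local times and the size of the range. Their method rests on Knight's theorem, which has no counterpart for $d\ge2$. In higher dimensions, \cite{HK} shows that the discrete-time polymer is localized when $\beta_2>\beta_1$ and has size at least of order $T^{1/d}$ when $\beta_2<\beta_1$, while \cite{BSW} treats small attraction in $d=4$. We know of no published result that determines the end-to-end distance on the critical line for $d\ge2$.

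As a preliminary step we obtain the analogue of the profile of \cite{HKK}, which is a paraboloid. This does not locate the two ends. Large deviation estimates are accurate only up to factors $e^{o(\alpha^d\log T)}$, whereas Theorem \ref{thm1} compares positions of the ends up to a factor $1+o(1)$. Our main tool is a Harnack inequality, valid for every configuration of local times. It says that, given $L_T=l$, the weight of a pair of ends $(a,b)$ is proportional to $\sqrt{l_al_b}$, up to an error controlled by the metric with edge lengths $(l_xl_y)^{-1/2}$. It then remains to show that the ends are not trapped at the boundary of the polymer, where this metric degenerates. For this we adapt the nondegeneracy argument of Alt and Caffarelli \cite{AC}, together with De Giorgi's iteration.

We expect Theorem \ref{thm1} to hold for all $\beta>0$ and also in discrete time, but we prove neither extension. The assumption that $\beta$ is large is used only in Proposition \ref{vacuum}.

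Section 2 recalls formulas for the density of the local times. Section 3 contains the Harnack inequality and two other comparisons of densities, and Section 4 the estimates on the polymer measure. Theorem \ref{thm1} is proved in Section 5. Two auxiliary lemmas are left to the Appendix.

\section{Preliminaries on the density of the local times}

A configuration is a function $l:\Z^d\to[0,\infty)$ with finite support $A=A(l)$. We write $|l|=\sum_xl_x$, and $\int dl$ for the sum over $A$ of the Lebesgue integrals over $(0,\infty)^A$. On an edge $e=\{x,y\}$ put $|\nabla l|=|l_x-l_y|$ and $J_e=J_{xy}=\sqrt{l_xl_y}$. Set
\[
I(l)=\sum_{\{x,y\}}(\sqrt{l_x}-\sqrt{l_y})^2=2d|l|-2\sum_eJ_e .
\]
The term of $I$ belonging to an edge is at most $|\nabla l|$. For $D\subset\Z^d$, let $\overline D$ consist of $D$ and its neighbours, and let $H_D$ be the part of $H$ that comes from edges with an end in $D$. If we keep only the edges $\{x-e_1,x\}$, $x\in D$, and integrate from right to left, we get
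\begin{equation}\label{gauss}
\int e^{-\epsilon H_D(l)}\prod_{x\in D}dl_x\le(\pi/\epsilon)^{|D|/2},
\end{equation}
whatever the values of $l$ off $D$.

A trajectory is a nearest-neighbour path $\omega=(\omega_0,\dots,\omega_n)$ with holding times $t_0,\dots,t_n$. Its free weight is $\prod_ie^{-2dt_i}dt_i$. On trajectories from $0$, this measure is the integral over $t$ of the law of $(X_s)_{s\le t}$. The local times of the trajectories from $a$ to $b$ have the density
\begin{equation}\label{rho}
\rho_{ab}(l)=e^{-2d|l|}\sum_\omega\prod_{x\in A}\frac{l_x^{k_x-1}}{(k_x-1)!}.
\end{equation}
The sum runs over the paths from $a$ to $b$ with range $A$, and $k_x$ is the number of visits to $x$. Notice that $\rho_{ab}=\rho_{ba}$, and that $e^{2d|l|}\rho_{ab}(l)$ increases in each $l_x$, $x\in A$. We denote by $E_{ab}$ the expectation over $\omega$ with weights proportional to the terms of (\ref{rho}).

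Let $N_{xy}$ be the number of steps from $x$ to $y$, and $w_e=N_{xy}+N_{yx}$ for $e=\{x,y\}$. Since $2k_x=\sum_{e\ni x}w_e+\mathbf 1_{x=a}+\mathbf 1_{x=b}$,
\begin{equation}\label{tilde}
\widetilde\rho_{ab}(l):=e^{I(l)}\rho_{ab}(l)=\frac{\sqrt{l_al_b}}{\prod_{x\in A}l_x}\,e^{-2\sum_eJ_e}\,\mathcal Z,\qquad \mathcal Z=\sum_\omega\frac{\prod_eJ_e^{w_e}}{\prod_{x\in A}(k_x-1)!}.
\end{equation}

We shall compute $\mathcal Z$ in two ways. The BEST theorem \cite{AB} states that the number of paths from $a$ to $b$ with range $A$ and step numbers $N$ is $\kappa(N)\prod_x(k_x-1)!/\prod_{(x,y)}N_{xy}!$. Here $\kappa(N)$ is the sum, over the spanning trees of $A$ oriented towards $b$, of the product of $N_{xy}$ over the oriented edges of the tree. Hence
\begin{equation}\label{best}
\mathcal Z=\sum_N\kappa(N)\prod_{(x,y)}\frac{J_{xy}^{N_{xy}}}{N_{xy}!},
\end{equation}
where $N$ runs over the nonnegative integer flows on $A$ with divergence $\mathbf 1_a-\mathbf 1_b$. Formulas of this kind appear in \cite{BHK,HKST}.

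The second way is the representation by pairings, as in \cite{BU}. Draw $w_e$ numbered links on each edge $e$, and one extra link from $b$ to $a$, so that $2k_x$ link ends meet at $x$. A path with numbered crossings is the same as a pairing of the ends at each site that turns the links into a single circuit. Let $\Theta(w)$ be the number of such pairings divided by $\prod_{x\in A}(2k_x-2)!!$. As $(2k-2)!!=2^{k-1}(k-1)!$,
\begin{equation}\label{links}
\mathcal Z=2^{1-|A|}\sum_w\Theta(w)\prod_e\frac{(2J_e)^{w_e}}{w_e!}.
\end{equation}
In any connected multigraph with degrees $2k_x$,
\begin{equation}\label{euler}
\prod_x(2k_x-2)!!\le\#\{\text{pairings giving one circuit}\}\le\prod_x\sqrt{2k_x}\,(2k_x-2)!! .
\end{equation}
The upper bound holds because $(2k-1)!!\le\sqrt{2k}\,(2k-2)!!$. For the lower bound, take an Euler circuit and a site $x$. Reordering and reversing the excursions from $x$ gives $(2k_x-2)!!$ pairings at $x$. Each of them leaves a connected multigraph once $x$ is suppressed, and we proceed by induction.

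\section{Comparison of densities}

The constants in this section depend only on $d$.

\begin{lemma}\label{mean}
If $x,y\in A$ are neighbours, then $|E_{ab}N_{xy}-J_{xy}|\le4$. If $l$ and $l'$ have the same support $A$, then
\begin{equation}\label{smooth}
\left|\log\frac{\widetilde\rho_{ab}(l')}{\widetilde\rho_{ab}(l)}\right|\le C\sum_{x\in A}\left|\log\frac{l'_x}{l_x}\right| .
\end{equation}
\end{lemma}

\begin{proof}
Write $E=E_{ab}$, $N=N_{xy}$, $N'=N_{yx}$, $w=N+N'$ and $J=J_{xy}$. The excursions of $\omega$ from $x$ can be reversed independently without changing its weight. Each contributes $0$ or $\pm1$ to $N-N'$, and the rest of the path contributes at most $1$ in absolute value. Therefore $|E(N-N')|\le1$ and $E(N-N')^2\le Ew+1$.

In (\ref{best}), increase both $N$ and $N'$ by one. This does not decrease $\kappa$, and it does not increase $\kappa/(NN')$. It follows that
\[
E\frac{NN'}{w\vee 1}\ge J^2E\frac1{w+2},\qquad E\big[(N-1)_+(N'-1)_+\big]\le J^2 .
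\]
The first inequality gives $Ew/4\ge J^2/(Ew+2)$, so $Ew\ge2J-1$. The second gives
\[
(Ew)^2\le4E[NN']+E(N-N')^2\le4J^2+5Ew+1,
\]
so $Ew\le2J+6$. This proves the first claim. It implies that
$l_x\partial_{l_x}\log\widetilde\rho_{ab}=Ek_x-1-\sum_{y\sim x}J_{xy}$ is bounded, and (\ref{smooth}) follows.
\end{proof}

Let $\delta$ be the path metric on $A$ in which the edge $e$ has length $1/J_e$.

\begin{proposition}[Harnack inequality]\label{harnack}
Put $\psi_{ab}=\rho_{ab}(l)/\sqrt{l_al_b}$. For every configuration with connected support $A$ and all $a,b,a',b'\in A$,
\[
\left|\log\psi_{ab}-\log\psi_{a'b'}\right|\le4\delta(a,a')+4\delta(b,b').
\]
More precisely, if $b\sim b'$, then
\begin{equation}\label{onestep}
l_{b'}\rho_{ab}=\rho_{ab'}\,E_{ab'}N_{b'b}\le(J_{bb'}+4)\rho_{ab'} .
\end{equation}
\end{proposition}

\begin{proof}
We use a variant of P\'osa's rotation \cite{Po}. Take a path $(\omega_0,\dots,\omega_n)$ from $a$ to $b$ and an index $j$ with $\omega_j=b'$, and form
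\[
(\omega_0,\dots,\omega_j,\omega_n,\omega_{n-1},\dots,\omega_j).
\]
This is a bijection onto the paths from $a$ to $b'$ with a marked step from $b'$ to $b$. It increases $k_{b'}$ by one and preserves the other visit numbers, so it multiplies the weight in (\ref{rho}) by $l_{b'}/k_{b'}$. There are $k_{b'}$ choices for $j$, which gives the identity in (\ref{onestep}). The inequality comes from Lemma \ref{mean}. It says that $\psi_{ab}\le(1+4/J_{bb'})\psi_{ab'}$. We exchange $b$ and $b'$, multiply along paths, and use $\psi_{ab}=\psi_{ba}$.
\end{proof}

The last comparison is cruder, but it allows large changes of $l$ and of its support.

\begin{lemma}\label{rebuild}
Let $l,l'$ have supports $A,A'$ that contain $a$ and $b$, with $A$ connected. Suppose that $l=l'$ off a finite set $D$ that meets $A$. Let $G'$ be the graph formed by the edges with both ends in $A'$ and at least one end in $D$. Assume either that $A=A'$, or that $G'$ is connected and contains all of $A'\cap\overline D$. Then, with $J'_{xy}=(l'_xl'_y)^{1/2}$,
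\[
\frac{\widetilde\rho_{ab}(l')}{\widetilde\rho_{ab}(l)}\ge\sqrt{\frac{l'_al'_b}{l_al_b}}\;\frac{\prod_{A\cap D}l_x}{\prod_{A'\cap D}l'_x}\;\prod_{e\in G'}c\,(1\wedge J'_e)^2\prod_{x\in A\cap\overline D}c\Big(1+\sum_{y\sim x}J_{xy}\Big)^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Let $w$ satisfy $\Theta(w)>0$ for the support $A$, and let $w^0$ be its restriction to the edges with no end in $D$. There are parities on the edges of $G'$, depending only on $w^0$, that give every site an even number of link ends. If $A=A'$, we copy them from one such extension of $w^0$. In the other case, the sites at which $w^0$ and the extra link leave an odd number of ends lie in $G'$ and are even in number. We join them in pairs by paths of $G'$ and add these paths modulo two.

Let $w'$ be any extension of $w^0$ to $A'$ that is positive on $G'$ and has these parities. Fix pairings at the sites outside $\overline D$ that are part of a single circuit for $w$. They join links into strands that end in $\overline D$. For $w'$, these strands and the remaining links form a connected multigraph on $A'\cap\overline D$ with even degrees. Applying (\ref{euler}) to $w$ and to $w'$, and summing over the fixed pairings, we obtain
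\[
\Theta(w)\prod_{x\in A\cap\overline D}(2k_x)^{-1/2}\le\Theta(w'),
\]
where $k_x$ refers to $w$. The sum of $(2J)^m/m!$ over all $m$ is $e^{2J}$. Its sum over the positive $m$ of a given parity is at least $c(1\wedge J)^2e^{2J}$. Hence (\ref{links}) gives
\[
e^{-2\sum J'_e}\mathcal Z'\ge2^{|A|-|A'|}\,e^{-2\sum J_e}\mathcal Z\;E_{ab}\Big[\prod_{x\in A\cap\overline D}(2k_x)^{-1/2}\Big]\prod_{e\in G'}c(1\wedge J'_e)^2 .
\]
By Jensen's inequality the expectation is at least $\prod(2E_{ab}k_x)^{-1/2}$. We conclude by Lemma \ref{mean}, formula (\ref{tilde}) and the bound $|A'|-|A|\le2|G'|$.
\end{proof}

\section{Estimates for the polymer measure}

From now on $T$ is large and, unless stated otherwise, constants depend on $d$ and $\beta$. We use the notation
\[
\tau=\sqrt{\log T},\qquad\Lambda=\alpha^d\log T,\qquad\lambda=\frac\Lambda T=\frac\tau\alpha ,
\]
so that $T=\alpha^{d+1}\tau$. We write $l$ for the local times of the polymer and $b$ for its final point. Put
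\[
\mathcal C(l)=H(l)+\sum_{x\in A}\log(2+l_x),\qquad\phi(x)=\frac{d+2}{2v_dr^d}\Big(1-\frac{|x|^2}{r^2}\Big)_+,\qquad\chi=\frac{v_dr^d}{d+2}.
\]

\begin{proposition}\label{shape}
For every $\beta>0$ we have $\log Z_T\sim-\chi\Lambda$ and
\begin{equation}\label{apriori}
Q_T(\mathcal C>s)\le e^{C\Lambda-cs},\qquad s>0 .
\end{equation}
For each $\theta>0$, with $Q_T$-probability at least $1-e^{-c_\theta\Lambda}$ there is $z\in\Z^d$ such that
\begin{equation}\label{profile}
\sum_x\big|l_x-\alpha\tau\,\phi((x-z)/\alpha)\big|\le\theta T .
\end{equation}
\end{proposition}

\begin{proof}
We have $Z_T=\int_{|l|=T}\sum_b\rho_{0b}(l)e^{-\beta H(l)}$, where the integral is over all coordinates but one.

\step1 We start with the lower bound. Take $A=\{|x|<r\alpha\}$ and $l^*_x=2+\sigma\alpha\tau\phi(x/\alpha)$ on $A$, with $\sigma=1+o(1)$ chosen so that $|l^*|=T$. Consider the $l$ with support $A$, $|l|=T$ and $|l_x-l^*_x|\le1$. They form a set of volume at least one, because the partial sums of $l-l^*$ may be chosen freely in $[0,1]$. They satisfy $H(l)\le(1+o(1))\Lambda\int|\nabla\phi|^2$ and $I(l)\le C\alpha^d\tau=o(\Lambda)$.

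Join each $x\ne0$ to a neighbour $x'$ closer to the origin. This defines a spanning tree of $A$, with $l_{x'}\ge l_x/3$. In (\ref{best}), with $a=b=0$, keep only this tree, and write $N$ as a divergence-free flow $M$ plus one step in each direction on every tree edge. This gives
\[
\mathcal Z\ge\sum_M\prod_{(x,y)}\frac{J_{xy}^{M_{xy}}}{M_{xy}!}\prod_{x\neq0}\frac{J_{xx'}^2}{1+M_{x'x}} .
\]
Without the last product, the sum equals
\[
\Xi=\int_{[-\pi,\pi]^A}\exp\Big(2\sum_{\{x,y\}}J_{xy}\cos(\vartheta_x-\vartheta_y)\Big)\prod_x\frac{d\vartheta_x}{2\pi}.
\]
Under the normalized weights, the mean of $M_{xy}$ is $J_{xy}$ times an average of $e^{i(\vartheta_x-\vartheta_y)}$, so it is at most $J_{xy}$. By Jensen's inequality $\mathcal Z\ge\Xi\prod_{x\ne0}(J_{xx'}/2)$. Restricting to $|\vartheta_x|\le(\alpha\tau)^{-1/2}$ and using (\ref{tilde}), we find $\widetilde\rho_{00}(l)\ge(c/\sqrt{\alpha\tau})^{|A|}$. Since $\frac12\log(\alpha\tau)\sim\log T/(2d+2)$,
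\[
\log Z_T\ge-(\mathcal E(\phi)+o(1))\Lambda=-(\chi+o(1))\Lambda,
\]
where $\mathcal E$ is the functional of Lemma \ref{var}.

\step2 We claim that for each $\epsilon>0$ there is $c_\epsilon\in(0,1)$ such that $F(t)=1+c_\epsilon\sqrt{1+t}$ satisfies
\begin{equation}\label{super}
E\Big[e^{-\epsilon H(L_T)}\prod_{x\in A(L_T)}F(L_T^x)\Big]\le CT^2 .
\end{equation}
The gamma densities $g_k(t)=(2d)^kt^{k-1}e^{-2dt}/(k-1)!$ are bounded by $C(1+t)^{-1/2}$, uniformly in $k$. Hence $\int g_k(t)e^{-\epsilon(t-y)^2}dt$ is bounded away from one. For small $c_\epsilon$ we therefore have $\int g_k(t)e^{-\epsilon(t-y)^2}F(t)dt\le1$ for all $k$ and $y$.

A path with $n$ steps contributes $(2d)^{-n-1}\prod_xg_{k_x}(l_x)$ to (\ref{rho}). Eliminate a rightmost coordinate by means of $|l|=T$, bound $g_kF$ by $C$ there, and integrate the other coordinates as in (\ref{gauss}). We see that the paths with $n$ steps contribute at most $C$ to (\ref{super}). Since $F(t)\le2e^t$, those with more than $T^2$ steps contribute at most $2e^T\sum_{n>T^2}(4dT)^n/n!\le1$. This proves (\ref{super}). With $\epsilon=\beta/2$ and Step 1 it yields (\ref{apriori}).

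\step3 Suppose that $\mathcal C(l)\le C\Lambda$. Then $B=\{l>\alpha\}$ has at most $C\alpha^d$ sites. Moreover $\sum_x(l_x\wedge2\alpha)\le C\alpha^{d+1}=o(T)$ and $\sum_e|\nabla l|\le C\Lambda=o(T)$. Let $u$ be the multilinear interpolation of $(l-2\alpha)_+$, and $\varphi(y)=u(\alpha y)/(\alpha\tau)$. Then $\int\varphi=1-o(1)$ and $\int|\nabla\varphi|^2\le H(l)/\Lambda$.

A unit cube on which $u$ does not vanish either has all its vertices in $B$ or has an edge with $|\nabla l|\ge\alpha/d$. So the measure of $\{\varphi>0\}$ is at most $\alpha^{-d}|B|+o(1)$. Consequently
\[
e^{-(\beta-\epsilon)H(l)}\prod_{x\in A}F(l_x)^{-1}\le e^{-(\beta-\epsilon)H(l)}(c_\epsilon\sqrt\alpha)^{-|B|}\le e^{-(\mathcal E(\varphi)-C\epsilon-o(1))\Lambda}.
\]
By (\ref{super}), and since $\epsilon$ is arbitrary,
\[
Z_TQ_T\big(\mathcal C\le C\Lambda,\ \mathcal E(\varphi)\ge\xi\big)\le e^{-(\xi-o(1))\Lambda}.
\]
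Lemma \ref{var} shows that $\mathcal E(\varphi)\ge\chi-o(1)$, and that $\mathcal E(\varphi)\ge\chi+c_\theta$ if (\ref{profile}) fails for every $z$. Together with Step 1 and (\ref{apriori}), this gives the remaining assertions.
\end{proof}

It is convenient to let the total time vary. Put $\W=\int_0^\infty Z_tQ_t\,dt$. This is the free weight of the trajectories from $0$ multiplied by $e^{-\beta H}$. Under $\W$ the pair $(l,b)$ has density $f(l)=\rho_{0b}(l)e^{-\beta H(l)}$. Let $\overline Z=\W(T\le|l|\le T+1)$, and let $\overline Q$ be the normalized restriction of $\W$ to this event. The bounds on probabilities in Proposition \ref{shape} hold for $\overline Q$ as well.

\begin{lemma}\label{time}
For $1\le m\le T/2$,
\begin{equation}\label{mass}
\W(T-m\le|l|\le T+m)\le Cm\,e^{C_1\lambda m}\,\overline Z .
\end{equation}
Moreover, $Q_T(X_T\in S)\le(1+o(1))\overline Q(b\in S)+e^{-\Lambda}$, uniformly in $S\subset\Z^d$.
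\end{lemma}

\begin{proof}
Choose $C_0$ so that $Q_t(\mathcal C>C_0\Lambda)\le e^{-\Lambda}$ for all $t\in[T/2,2T]$. For $t,t'$ in this interval, apply the dilation $l\mapsto(t'/t)l$. By (\ref{smooth}) and the bound $I\le H+2d|A|$, it changes $f$ and the volume element by factors $\exp O(\mathcal C(l)|t-t'|/T)$. Thus
\[
Z_tQ_t(b\in S,\ \mathcal C\le C_0\Lambda)\le e^{C_1\lambda|t-t'|}Z_{t'}Q_{t'}(b\in S).
\]
Taking $S=\Z^d$ gives $Z_t\le(1+o(1))e^{C_1\lambda|t-t'|}Z_{t'}$. Both claims follow, since $\lambda\to0$.
\end{proof}

We next show that from a site with large local time one can quickly climb to a higher one. Given $x$ and $h$, let $\Gamma_j$ be the set of sites that can be reached from $x$ in at most $j$ steps inside $\{l>h/8\}$. Put
\[
R=R(h)=\left\lceil\min\left(\frac{Kh}{\sqrt{\log h}},\,\alpha\right)\right\rceil .
\]

\begin{proposition}\label{ascent}
For every $\beta>0$ there are $K,\epsilon_0,h_0,c>0$ with the following property. For each $x\in\Z^d$ and $h\ge h_0$, with $\overline Q$-probability at least $1-e^{-h}$, if $l_x\ge h$ then one of these alternatives holds:
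\begin{itemize}
\item[(i)] $l>2h$ somewhere in $\Gamma_{4R}$;
\item[(ii)] $h>\epsilon_0\alpha\tau$, and $l>h/2$ at $c\alpha^d$ or more sites of $\Gamma_R$.
\end{itemize}
\end{proposition}

\begin{proof}
We choose $K$ first, then $\epsilon_0$, then $h_0$. In particular $R\le h$. The constants written $C$ and $c$ below do not depend on these choices. Let $\mathcal A$ be the event that $l_x\ge h$ and $l\le2h$ on $\Gamma_{4R}$.

\step1 We prove a Caccioppoli inequality. Fix $s\in[h/8,h]$ and integers $0\le j<j'\le4R$. Let $\eta$ be $1$ on $\Gamma_j$, decrease linearly with the number of steps to $0$ at $j'$ steps, and vanish elsewhere. Put $u=(l-s)_+$ and $D=\Gamma_{j'}\cap\{l>s\}$. We claim that on $\mathcal A$, outside an event of probability $h^Ce^{-2h}$,
\begin{equation}\label{cacc}
H(\eta u)\le C\left(\frac{h^2}{(j'-j)^2}+\lambda h\right)|D|+Ch .
\end{equation}

Consider the map $l\mapsto l'=l-\frac12\eta^2u$. It preserves $\{l>h/8\}$, and hence $\eta$. So it is injective, with Jacobian at least $2^{-|D|}$. By (\ref{smooth}), $\widetilde\rho_{0b}(l')\ge e^{-C|D|}\widetilde\rho_{0b}(l)$.

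Take an edge $\{y,z\}$ with $l_y\ge l_z$, and first use the value $\eta_y$ at both ends. Then $|\nabla l|^2$ decreases by at least $\frac12\eta_y^2|\nabla u|^2$, and $|\nabla\sqrt l|$ does not increase. A correction at $z$ is needed only if both ends lie in $D$, in which case $|\nabla l|=|\nabla u|\le2h$. Its size is $\zeta\le2h(\eta_y+|\nabla\eta|)|\nabla\eta|$, and it increases $\beta H+I$ by at most $C(\zeta|\nabla u|+\zeta^2)$. Also $|\nabla(\eta u)|\le\eta_y|\nabla u|+u_z|\nabla\eta|$. Summing over the edges,
\[
(\beta H+I)(l)-(\beta H+I)(l')\ge cH(\eta u)-\frac{Ch^2|D|}{(j'-j)^2}.
\]
If (\ref{cacc}) fails with a large constant, then $f(l')$ times the Jacobian exceeds $f(l)e^{C_1\lambda h|D|+2h}$. Since $|l'|\ge\max(T-h|D|,T/2)$, a change of variables and (\ref{mass}) bound the probability, for a given value of $|D|$, by $Ch|D|e^{-2h}$. The claim follows because $|D|\le Ch^d$.

We shall use (\ref{cacc}) for at most $h^C$ choices of $(s,j,j')$. So we may assume that it holds for all of them, at a cost of $\frac12e^{-h}$ in probability.

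\step2 Put $q=h^2/R^2+\lambda h$ and $n_0=|\Gamma_R\cap\{l>h/2\}|$. We claim that, on $\mathcal A$,
\begin{equation}\label{fat}
n_0\ge c\,(h^2/q)^{d/2}.
\end{equation}
Let $s_i=h(\frac34-2^{-i-2})$, $j_i=\lceil2^{-i}R\rceil$ and $n_i=|\Gamma_{j_i}\cap\{l>s_i\}|$. Recall the discrete Faber--Krahn inequality $\sum_yv_y^2\le C|\mathrm{supp}\,v|^{2/d}H(v)$. Combined with (\ref{cacc}) for $(s_i,j_{i+1},j_i)$, it gives, for $2^i\le R/4$,
\[
n_{i+1}\le C4^ih^{-2}n_i^{2/d}(4^iqn_i+h)\le C16^in_i\left(\frac{q\,n_i^{2/d}}{h^2}+\frac1h\right).
\]
Suppose that (\ref{fat}) fails with a small $c$. By induction, $n_{i+1}\le32^{-d}n_i$ as long as $16^i\le cR$. At the first $i$ with $16^i>cR$ we get $n_i\le CR^{d-5d/4}<1$. This is impossible, because $x$ is counted in $n_i$.

If $h>\epsilon_0\alpha\tau$, then $h^2/q$ is at least a positive multiple of $\alpha^2$, and (ii) follows. Assume from now on that $h\le\epsilon_0\alpha\tau$. For small $\epsilon_0$ we then have $R=\lceil Kh/\sqrt{\log h}\rceil$ and $\lambda h\le K^{-2}\log h$. So (\ref{fat}) reads $n_0\ge c_1R^d$, with $c_1$ independent of $K$. We must show that this is unlikely.

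\step3 We construct a configuration of much larger density. Put $Y=CK^{-2}R^d\log h$. By (\ref{cacc}) with $(s,j,j')=(h/8,2R+1,3R)$, the sum of $|\nabla l|^2$ over the edges touching $\Gamma_{2R}\cap\{l>h/4\}$ is at most $Y$. In particular, at most $CY/h^2$ sites of this set have a neighbour with $l\le h/8$. Let $v$ be $0$ at these sites and $v=\eta\,(l-h/4)_+$ elsewhere, where $\eta$ is the cutoff with $(j,j')=(R,2R)$. Then $H(v)\le CY$, and $v>h/4$ at $c_1R^d/2$ or more sites.

Fix a constant $M\ge8$. Averaging over $s\in[h/16,h/8]$, and using $\sum_e|\nabla v|\le C(R^dY)^{1/2}$, we find $s$ such that the sets $D=\{v>s\}$ and $D_1=\{v>s+h/M\}$ satisfy
\[
|\overline D\setminus D_1|\le CR^d/M,\qquad|D_1|\ge c_1R^d/2 .
\]
On $D$ put $l^*=\max(1,\,l-2M(v-s))$, so that $l^*=1$ on $D_1$. Let $l'$ be any configuration equal to $l$ off $D$ with $l^*\le l'\le l^*+1$ on $D$. Then $H_D(l')\le CM^2Y+CR^d$, and the same bound holds for $I(l')-I(l)$. On $\overline D$ we have $l>h/8$, and $l\le2h$ there and at the neighbouring sites. Lemma \ref{rebuild} therefore gives
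\[
\log\frac{f(l')}{f(l)}\ge\Big(|D_1|-\frac12|\overline D|-1\Big)\log h-CR^d-CM^2Y\ge\frac{c_1}8R^d\log h,
\]
if $M$, then $K$, then $h_0$ are large.

There are at most $2^{CR^d}$ possibilities for $D$. Fix $D$, $b$ and the values of $l$ off $D$. The values on $D$ that can occur satisfy $H_D(l)\le Y$, so by (\ref{gauss}) they fill a volume at most $e^{Y+CR^d}$. For each of them, the configurations $l'$ fill a unit volume, and their total time is within $m=ChR^d$ of $T$. Here $m\le T/2$ if $\epsilon_0$ is small. By (\ref{mass}), the probability in question is at most
\[
Cm\exp\Big(-\frac{c_1}8R^d\log h+Y+CR^d+C_1\lambda m\Big)\le\frac12e^{-h},
\]
for large $K$ and $h_0$, because $\lambda m\le CY$ and $R^d\ge h$.
\end{proof}

Proposition \ref{ascent} needs a site of large local time to start from. The next result provides one near the starting point of the polymer. Let $B_j=\{x:|x|_\infty\le j\}$.

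\begin{proposition}\label{vacuum}
There is $\beta_0(d)$ such that, for $\beta\ge\beta_0$, large $T$ and $\tau\le n\le(\log T)^{20}$,
\[
\overline Q\big(l\le n^{1/10}\text{ on }B_n\big)\le e^{-n}.
\]
\end{proposition}

\begin{proof}
In this proof $C$ and $c$ depend only on $d$, while $C_\beta$ and $c_\beta$ may also depend on $\beta$. Put $h=n^{1/10}$ and call the event $\mathcal V$. On $\mathcal V$ the polymer leaves $B_n$. All modifications below change the total time by at most $n^C$, so (\ref{mass}) costs only a factor $n^C$. Define
\[
V_j=|A\cap B_j|\log\beta+\beta H_{B_j}(l),\qquad k_j=|A\cap(B_{j+1}\setminus B_j)| .
\]

\step1 We claim that, for $j\le n-2$ and $s,k\ge1$,
\begin{equation}\label{clear}
\overline Q(\mathcal V,\ V_j\ge s,\ k_j=k)\le\exp\Big(-\frac s4+Cnk^{1-\frac1d}\log\beta+C_\beta h^2k\Big).
\end{equation}
Let $D=B_j$, and fix $b$ and the values of $l$ off $D$. By Lemma \ref{tree} there is a connected set $S\subset D$ with $|S|\le Cnk^{1-1/d}$ that contains $0$, all sites of $D$ adjacent to $A\setminus D$, and $b$ if $b\in D$. Let $\widehat l$ be obtained from $l$ by adding $1$ on $A\cap B_{j+1}$. Let $l'$ equal $\widehat l$ off $D$, vanish on $D\setminus S$, and take values in $[\beta^{-1/2},2\beta^{-1/2}]$ on $S$.

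Write $p=|A\cap D|$. By monotonicity, $\rho_{0b}(l)\le e^{2d(p+k)}\rho_{0b}(\widehat l\,)$. We apply Lemma \ref{rebuild} to $\widehat l$ and $l'$. On $G'$ we have $J'_e\ge\beta^{-1/2}$. For $x\in A\cap D$,
\[
1+\sum_{y\sim x}\widehat J_{xy}\le C\,\widehat l_x\exp\Big(\sum_{y\sim x}(l_x-l_y)^2\Big),
\]
and each of the at most $k$ other sites of $A\cap\overline D$ contributes a factor at least $ch^{-1/2}$. The terms of $\beta H(l')+I(l')$ on edges touching $D$ add up to at most $C|S|+C_\beta h^2k$. On the other edges, $H(l)$ and $H(l')$ differ by at most $Ch^2k$. Altogether,
\[
f(l)\le f(l')\exp\big(Cp-(\beta-1)H_D(l)+C|S|\log\beta+C_\beta h^2k\big).
\]
Every component of $A\cap D$ is adjacent to one of the $k$ sites counted by $k_j$, so there are at most $C^{p+k}$ possible sets $A\cap D$ of size $p$. If $V_j\ge s$, then $e^{-\beta H_D/4}\le\beta^{p/4}e^{-s/4}$. By (\ref{gauss}), for large $\beta$,
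\[
\int_{V_j\ge s}e^{Cp-(\beta-1)H_D(l)}\,dl|_D\le C^ke^{-s/4}\sum_p(C\beta^{-1/4})^p\le C^ke^{-s/4}.
\]
We average over the values of $l'$ on $S$, which fill a volume $\beta^{-|S|/2}$. Summing over $b$ and integrating off $D$, we obtain (\ref{clear}) from (\ref{mass}).

\step2 We deduce that, for some $K_1=K_1(d)$,
\begin{equation}\label{thin}
\overline Q(\mathcal V,\ V_{n/2}>K_1n\log\beta)\le\tfrac12e^{-n}.
\end{equation}
On $\mathcal V$ we have $V_j\le C_\beta n^{d+1}$ for $j\le n-2$. Apply (\ref{clear}) with $s=\lfloor V_j\rfloor$ and take a union bound. Outside a set of probability $\frac12e^{-n}$, the event in (\ref{thin}) then implies
\[
V_j\le Cnk_j^{1-1/d}\log\beta+C_\beta h^2k_j\qquad\text{for all } n/2\le j\le n-2 .
\]
Put $y_j=V_j/(n\log\beta)>K_1$. Then
\[
y_{j+1}-y_j\ge\frac{k_j}n\ge\min\left(\frac{c\,y_j^{d/(d-1)}}n,\ \frac{c_\beta\,y_j}{h^2}\right).
\]
Starting from a value $y$, the sequence doubles within $Cny^{-1/(d-1)}+C_\beta h^2$ steps. It can double at most $C\log n$ times. So the total number of steps is at most $CnK_1^{-1/(d-1)}+C_\beta h^2\log n$. This is less than $n/3$ for large $K_1$, a contradiction.

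\step3 It remains to treat $\mathcal V'=\mathcal V\cap\{V_{n/2}\le K_1n\log\beta\}$. Put $\varepsilon=\beta^{-1/2}(\log\beta)^3$. Call a hyperplane $\{x_i=m\}$ bad if it contains a site of $B_{n/2}$ with $l>\varepsilon$. From such a site, follow a lattice line inside the hyperplane towards the farther face of the box. Either all its sites are visited, or an unvisited site comes after $p$ visited ones. In the second case the line contributes at least $p+\beta\varepsilon^2/p$ to $V_{n/2}$. In both cases it contributes at least $(\log\beta)^3$. Hence on $\mathcal V'$ there are at most $n/\log\beta$ bad hyperplanes, if $\beta$ is large.

Since $|A\cap B_{n/2}|\le K_1n$, there is an integer $j\in[n/4,n/2-1]$ such that $B_{j+1}\setminus B_{j-1}$ contains at most $C$ visited sites, all with $l\le\varepsilon<1$. By Lemma \ref{mean} and Markov's inequality, given $(l,b)$, the polymer crosses the boundary of $B_j$ at most $K_2=K_2(d)$ times with probability at least $\frac12$. At the cost of a factor $n$, we may therefore fix $j$ and assume this bound on the crossings.

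Cut the trajectory into its pieces inside and outside $D=B_j$. Fix the outside pieces with their holding times. Fix also the first and last sites $p_i,q_i$ of the inside pieces, $0\le i\le k$, where $k\le K_2$. Put $\Sigma=\sum_i|q_i-p_i|_1\le Cn$. The initial piece starts at $0$, so $|q_0-p_0|_1\ge n/4$.

We bound the total weight of the inside pieces from above, dropping the factor $e^{-\beta H_D}$. There are at most $2^{Cn}$ choices for the set of bad hyperplanes. A piece must step into every hyperplane strictly beyond $p_i$ and up to $q_i$, in the direction orthogonal to it, and these steps are distinct. So at least $\Sigma-Cn/\log\beta$ visits have holding time at most $\varepsilon$. Each such visit has weight at most $\varepsilon$ instead of $1/(2d)$. The unrestricted weight of a piece is a Green function of $D$, which is at most $Cn^2$. Thus the total weight is at most
\begin{equation}\label{old}
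e^{Cn}(2d\varepsilon)^{\Sigma-Cn/\log\beta}.
\end{equation}

Now delete the initial piece, and replace each of the other inside pieces by a fixed shortest path with holding times in $[0,\beta^{-1/2}]$. The new pieces make at most $\Sigma-n/4+K_2$ visits. Their local times are at most $K_2\beta^{-1/2}$, so $\beta H_D\le Cn$. Their total weight, including $e^{-\beta H_D}$, is at least
\begin{equation}\label{new}
e^{-Cn}\beta^{-(\Sigma-n/4+K_2)/2}.
\end{equation}
The ratio of (\ref{old}) to (\ref{new}) is at most $(\log\beta)^{Cn}\beta^{-n/8+K_2}$, which is less than $e^{-2n}$ for large $\beta$.

The new trajectory determines the data that we fixed, and it starts in $B_{j+1}$. Summing over these data, translation invariance and (\ref{mass}) give $\overline Q(\mathcal V')\le n^Ce^{-2n}$. With (\ref{thin}), this finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By Lemma \ref{time} we may work under $\overline Q$. We consider trajectories up to translation and call their ends $a$ and $b$. Given the translation class of $l$, the pair $(a,b)$ then has weights proportional to $\rho_{ab}(l)$, under $\W$ as well as under $\overline Q$.

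Let $\mathcal G$ be the event that $\mathcal C\le C_0\Lambda$, that (\ref{profile}) holds for some $z$ with $\theta=\theta_T$, and that the conclusion of Proposition \ref{ascent} holds for every $x$ and every power of two $h\ge\frac12(\log T)^2$. It depends only on the translation class of $l$. Let $\theta_T\to0$ slowly enough. Since $|A|\le C\Lambda$ when $\mathcal C\le C_0\Lambda$, Propositions \ref{shape} and \ref{ascent} show that $\overline Q(\mathcal G^c)$ decays faster than any power of $T$. On $\mathcal G$ we translate so that $z=0$, and we write $\phi_x=\phi(x/\alpha)$.

\step1 We claim that on $\mathcal G$ there is a site $o$ with $|o|\le C\alpha$ such that all but $o(\alpha^d)$ of the sites with $l_x>\frac12\epsilon_0\alpha\tau$ satisfy
\begin{equation}\label{core}
\delta(x,o)\le C/\tau,\qquad|x-o|\le C\alpha .
\end{equation}
We may assume that $\epsilon_0<\phi(0)$. By (\ref{profile}) there are at least $c\alpha^d$ such sites, and all but $o(\alpha^d)$ of them lie in the ball $S=\{\phi_x\ge\epsilon_0/4\}$.

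Put $g=l-\alpha\tau\phi_\cdot$, so that $\sum|g_x|\le\theta T$ and $H(g)\le C\Lambda$. On a line parallel to an axis, $\max|g|^{3/2}$ is at most the total variation of $|g|^{3/2}$. By the Cauchy--Schwarz inequality, the sum of these maxima over all lines is at most
\[
C(\theta T\Lambda)^{1/2}=C\sqrt\theta\,\alpha^{d-1}(\alpha\tau)^{3/2}.
\]
So only $o(\alpha^{d-1})$ lines contain a site with $|g|>\epsilon_0\alpha\tau/16$.

Choose $x$ uniformly in $S$ and $y$ uniformly in a ball of radius $c\alpha$ around $0$, and go from $x$ to $y$ by changing one coordinate at a time. For small $c$ this path stays in $\{\phi_\cdot\ge\epsilon_0/8\}$. It uses any given line with probability at most $C\alpha^{1-d}$. Hence, with probability $1-o(1)$, we have $l\ge\epsilon_0\alpha\tau/16$ along the whole path, and then $\delta(x,y)\le C/\tau$. A suitable value of $y$ serves as $o$.

\step2 On $\mathcal G$, every site with $l_x\ge(\log T)^2$ satisfies
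\begin{equation}\label{dist}
\delta(x,o)\le\frac C\tau\Big(1+\log^+\frac{\alpha\tau}{l_x}\Big),\qquad|x-o|\le C\alpha .
\end{equation}
Indeed, start from the largest power of two $h\le l_x$ and apply Proposition \ref{ascent} repeatedly. In case (i) we move to a site with $l>2h$ and double $h$. This move has at most $4R(h)$ steps and $\delta$-length at most $32R(h)/h\le C/\sqrt{\log h}$. As $l$ is bounded, case (ii) eventually occurs. It forces $h\le C\alpha\tau$, because $|l|\le T+1$, and by Step 1 the set $\Gamma_R$ then contains a site satisfying (\ref{core}). Finally, the sum of $R(h)$ over the powers of two $h\le C\alpha\tau$ is $O(\alpha)$, and the sum of $(\log h)^{-1/2}$ over the $m$ largest of them is at most $Cm/\tau$. This proves (\ref{dist}).

\step3 We show that the ends are not trapped near the boundary:
\begin{equation}\label{deep}
\overline Q(l_a<\sqrt\alpha)=\overline Q(l_b<\sqrt\alpha)\longrightarrow0 .
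\end{equation}
The equality holds by time reversal. Put $n=\tau$ and $h=n^{1/10}$. By Proposition \ref{vacuum}, with probability $1-o(1)$ the box $a+B_n$ contains a site with $l>h$. Since $\sum(n+Ch')^de^{-h'}\to0$, where $h'\ge h/2$ runs over the powers of two, we may also assume that Proposition \ref{ascent} applies at each such level $h'$ to all sites within distance $n+Ch'$ of $a$. As in Step 2, we can then climb from any $x\in a+B_n$ with $l_x>h$ to the height $(\log T)^2$ along a path of $\delta$-length at most $C\log\log T$. On $\mathcal G$, (\ref{dist}) gives $\delta(x,o)\le C\tau$ for all these $x$.

Suppose in addition that $l_a<\sqrt\alpha$. Follow a shortest lattice path from $a$ to such a site, and stop at its first site $x$ with $l_x>h$. If $x$ is neither $a$ nor a neighbour of $a$, extend the trajectory backwards in time along this path, up to the site preceding $x$, with holding times in $[0,1]$. The local times that are raised were at most $h$, so $H$ increases by at most $Cnh$. There are at most $e^{Cn}$ possible paths, and raising $l$ can only decrease $\delta$. Consequently,
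\begin{equation}\label{extend}
\overline Q(l_a<\sqrt\alpha)\le o(1)+e^{Cnh}\,\overline Z^{-1}\,\W(\mathcal S,\ T\le|l|\le T+Cn).
\end{equation}
Here $\mathcal S$ is the event that $|A|\le C\Lambda$, that $l_a\le\sqrt\alpha$, and that $a$ is equal or adjacent to a site $x$ with the following property: $l_x\ge1$, and at least $c\alpha^d$ sites with $l\ge c\alpha\tau$ lie within $\delta$-distance $C\tau$ of $x$.

Fix $l$ and $b$. For a starting point $a$ as in $\mathcal S$, inequality (\ref{onestep}) and Proposition \ref{harnack} give
\[
\rho_{ab}\le C\alpha^{1/4}\frac{\rho_{xb}}{\sqrt{l_x}}\le\frac{C\alpha^{1/4}e^{C\tau}}{\alpha^d\sqrt{\alpha\tau}}\sum_{a'}\rho_{a'b}.
\]
There are at most $C\Lambda$ such points $a$. So the conditional probability of $\mathcal S$ is at most $\alpha^{-1/5}$. By (\ref{mass}), the last term of (\ref{extend}) is at most $Cne^{Cnh}\alpha^{-1/5}$. This tends to zero, because $nh=(\log T)^{11/20}$, and (\ref{deep}) follows.

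\step4 We identify the limit law. Fix $l\in\mathcal G$, and put $A_1=\{l\ge\sqrt\alpha\}$ and $p_x=l_x/(\alpha\tau)$. Then $|A_1|\le C\alpha^d$ and $\sum_x|p_x-\phi_x|\le\theta\alpha^d$. By Proposition \ref{harnack} and (\ref{dist}), for $a,b\in A_1$,
\[
\left|\log\frac{\rho_{ab}}{\alpha\tau\,\psi_{oo}\sqrt{p_ap_b}}\right|\le\gamma_a+\gamma_b,\qquad\gamma_x=\frac C\tau\Big(1+\log^+\frac1{p_x}\Big).
\]
We have $\sqrt{p_x}\,(e^{\gamma_x}-1)\le C(1+\sqrt{p_x})/\tau$, and the sum of these terms over $A_1$ is $o(\alpha^d)$. Moreover, by the Cauchy--Schwarz inequality,
\[
\sum_x\big|\mathbf 1_{A_1}(x)\sqrt{p_x}-\sqrt{\phi_x}\big|\le C\sqrt\theta\,\alpha^d+C\alpha^{d-1/4}=o(\alpha^d).
\]
Therefore, uniformly on $\mathcal G$,
\[
\sum_{a,b}\left|\mathbf 1_{A_1}(a)\mathbf 1_{A_1}(b)\frac{\rho_{ab}}{\alpha\tau\,\psi_{oo}}-\sqrt{\phi_a\phi_b}\right|=o(\alpha^{2d}).
\]
So, given $l$ and given that both ends lie in $A_1$, the law of $(a,b)$ is within $o(1)$ of $\mu_T\otimes\mu_T$ in total variation. By (\ref{deep}) and the symmetry of $\mu_T$, the law of $b-a$ is within $o(1)$ of $\mu_T*\mu_T$. Lemma \ref{time} transfers this to $Q_T$, and the convergence in law follows.

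\step5 It remains to control the moments. Apply Proposition \ref{vacuum} with $n=(\log T)^{20}$, and again after time reversal. Outside an event of probability $2e^{-n}$, each end is within distance $Cn$ of a site with $l>(\log T)^2$. On $\mathcal G$, (\ref{dist}) then gives $|b-a|\le C\alpha$. By Lemma \ref{time}, $Q_T(|X_T|>C\alpha)$ decays faster than any power of $T$. Since $|X_T|\le|A|\le2\mathcal C$, inequality (\ref{apriori}) shows that all moments of $X_T/\alpha$ are bounded, and hence converge. The last formula of the theorem follows from $E|U_1|^2=d/(d+3)$. \ \rule{0.5em}{0.5em}

\section{Appendix}

The first lemma is the stability of the Saint-Venant problem, proved by the concentration-compactness method of Lions \cite{Li}.

\begin{lemma}\label{var}
For nonnegative $\varphi\in H^1(\mathbb R^d)$ put
\[
\mathcal E(\varphi)=\beta\int|\nabla\varphi|^2+\frac{|\{\varphi>0\}|}{2d+2}.
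\]
Then $\mathcal E(\varphi)\ge\chi(\int\varphi)^{d/(d+1)}$, while $\int\phi=1$ and $\mathcal E(\phi)=\chi$. If $\int\varphi_k\to1$ and $\mathcal E(\varphi_k)\to\chi$, then $\inf_z\|\varphi_k(\cdot+z)-\phi\|_1\to0$.
\end{lemma}

\begin{proof}
Suppose that $\int\varphi=1$ and $|\{\varphi>0\}|=v_ds^d$. Symmetric decreasing rearrangement does not increase $\int|\nabla\varphi|^2$. Among the functions of integral one that vanish outside the ball of radius $s$, this energy is uniquely minimized by a multiple of $(s^2-|x|^2)_+$. Hence
\[
\mathcal E(\varphi)\ge\frac{\beta d(d+2)}{v_ds^{d+2}}+\frac{v_ds^d}{2d+2}\ge\chi,
\]
and the last inequality is strict unless $s=r$. The theorem of Brothers and Ziemer \cite{BZ} states that a function with the same energy as its rearrangement $\varphi^*$ is a translate of $\varphi^*$, provided that $\nabla\varphi^*\ne0$ almost everywhere on $\{0<\varphi^*<\sup\varphi^*\}$. So the minimizers are the translates of $\phi$. The scaling $\varphi\mapsto s\varphi(\cdot/s)$ gives the inequality for other values of $\int\varphi$.

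The sequence $\varphi_k$ is bounded in $H^1$ and in $W^{1,1}$, since its supports have bounded measure. The H\"older and Sobolev inequalities on unit cubes $\Delta$ give
\[
c\le\int\varphi_k^{1+1/d}\le C\sup_\Delta\Big(\int_\Delta\varphi_k\Big)^{1/d}\|\varphi_k\|_{W^{1,1}} .
\]
After translations, every subsequence thus has a further subsequence that converges weakly in $H^1$, locally in $L^1$ and almost everywhere to some $\varphi$ with $m=\int\varphi\in(0,1]$.

Let $\eta$ vanish on $\{|x|\le s\}$ and equal one on $\{|x|\ge2s\}$, with $0\le\eta\le1$ and $|\nabla\eta|\le1/s$. The part of $\mathcal E(\varphi_k)$ coming from $\{|x|>s\}$ is at least $\mathcal E(\eta\varphi_k)-C/s$, and $\liminf\int\eta\varphi_k\ge1-m$. We use lower semicontinuity on $\{|x|\le s\}$ and let $s\to\infty$. This yields
\[
\chi\ge\mathcal E(\varphi)+\chi(1-m)^{\frac d{d+1}}\ge\chi\Big(m^{\frac d{d+1}}+(1-m)^{\frac d{d+1}}\Big).
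\]
Hence $m=1$ and $\varphi$ is a minimizer. The convergence holds in $L^1$ by Scheff\'e's lemma.
\end{proof}

The second lemma is a classical bound; see \cite{Fe}.

\begin{lemma}\label{tree}
Let $d\ge2$ and $j\ge1$. Any $k\ge1$ sites of $B_j$ are contained in a connected subset of $B_j$ with at most $Cjk^{1-1/d}$ sites.
\end{lemma}

\begin{proof}
Among any $i\ge2$ sites of $B_j$, two are at $\ell^1$-distance at most $Cji^{-1/d}$, by the pigeonhole principle. Join them by a shortest path, discard one of them, and repeat. The total length is at most $Cj\sum_{i\le k}i^{-1/d}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in oriented linear graphs. \textit{Simon Stevin} 28 (1951), 203--217.
\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary. \textit{J. Reine Angew. Math.} 325 (1981), 105--144.
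\bibitem{BSW} R. Bauerschmidt, G. Slade and B. C. Wallace, Four-dimensional weakly self-avoiding walk with contact self-attraction. \textit{J. Stat. Phys.} 167 (2017), 317--350.
\bibitem{BU} C. Benassi and D. Ueltschi, Loop correlations in random wire models. \textit{Comm. Math. Phys.} 374 (2020), 525--547.
\bibitem{BZ} J. E. Brothers and W. P. Ziemer, Minimal rearrangements of Sobolev functions. \textit{J. Reine Angew. Math.} 384 (1988), 153--179.
\bibitem{BHK} D. Brydges, R. van der Hofstad and W. K\"onig, Joint density for the local times of continuous-time Markov chains. \textit{Ann. Probab.} 35 (2007), 1307--1332.
\bibitem{Ca} S. Campese, A limit theorem for moments in space of the increments of Brownian local time. \textit{Ann. Probab.} 45 (2017), 1512--1542.
\bibitem{CLP} S. Campese, N. Lengert and M. Podolskij, Limit theorems for general functionals of Brownian local times. arXiv:2311.01251.
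\bibitem{CLMR} X. Chen, W. V. Li, M. B. Marcus and J. Rosen, A CLT for the $L^2$ modulus of continuity of Brownian local time. \textit{Ann. Probab.} 38 (2010), 396--438.
\bibitem{Fe} L. Few, The shortest path and the shortest road through $n$ points. \textit{Mathematika} 2 (1955), 141--144.
\bibitem{HK} R. van der Hofstad and A. Klenke, Self-attractive random polymers. \textit{Ann. Appl. Probab.} 11 (2001), 1079--1115.
\bibitem{HKK} R. van der Hofstad, A. Klenke and W. K\"onig, The critical attractive random polymer in dimension one. \textit{J. Stat. Phys.} 106 (2002), 477--520.
\bibitem{Ho} F. den Hollander, \textit{Random Polymers}. Lecture Notes in Math. 1974, Springer, 2009.
\bibitem{HN} Y. Hu and D. Nualart, Central limit theorem for the modulus of continuity of the Brownian local time in $L^3(\mathbb R)$. arXiv:0912.2400.
\bibitem{HKST} R. Huang, D. Kious, V. Sidoravicius and P. Tarr\`es, Explicit formula for the density of local times of Markov jump processes. \textit{Electron. Commun. Probab.} 23 (2018).
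\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.
\bibitem{Po} L. P\'osa, Hamiltonian circuits in random graphs. \textit{Discrete Math.} 14 (1976), 359--364.
\bibitem{Ro} J. Rosen, A CLT for the third integrated moment of Brownian local time increments. \textit{Stoch. Dyn.} 11 (2011), 5--48.
\end{thebibliography}

\end{document}
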